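# A short proof of the Reiher–Zotova theorem on sum-free sets in $\mathbb F_5^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiher and Zotova proved that a sum-free subset of $\mathbb F_5^n$ with at least $28\cdot5^{n-3}$ elements either lies in two opposite affine hyperplanes or is isomorphic to one explicit example. We give a short proof of this theorem, including the uniqueness of the example. The only result we quote is Kneser's theorem.

## 1. Introduction

A set $A\subseteq\mathbb F_5^n$ is *sum-free* if $(A+A)\cap A=\varnothing$. It is *normal* if some linear form takes only the values $\pm1$ on $A$. Let
$$\Lambda=\bigl(\{\pm(1,0),\pm(0,1)\}\times\mathbb F_5\bigr)\ \cup\ \{(t,-2t,\pm1):t\in\mathbb F_5\setminus\{0\}\}\subseteq\mathbb F_5^3 .$$
For $n\ge3$, a *VL-set* is an image of $\Lambda\times\mathbb F_5^{n-3}$ under a linear automorphism. It has $28\cdot5^{n-3}$ elements. This agrees with [3, Definition 1.2], since $(x,y,z)\mapsto(x,y,2x+2z)$ maps $\Lambda$ to the set given there.

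**Theorem** (Reiher and Zotova [3, Theorem 1.3]). *Every sum-free set $A\subseteq\mathbb F_5^n$ with $|A|\ge28\cdot5^{n-3}$ is normal or a VL-set. For $n\ge3$, the largest size $\mathrm{sf}_1(\mathbb F_5^n)$ of a non-normal sum-free set is $28\cdot5^{n-3}$.*

**Previous work.** Lev [2] proved that sum-free sets of density greater than $3/10$ are normal. Versteegen [4] lowered this to $6/25$ and gave the example of density $28/125$, which arose from his correspondence with Lev. Reiher and Zotova closed the gap, and theirs is the only earlier proof we know. It uses:

- a classification of the non-normal sum-free sets of size at least 5 in $\mathbb F_5^2$;
- a long classification of weight functions on $\mathbb F_5^2$ [3, §3];
- a second long case analysis, of weight functions on $\mathbb F_5^3$ [3, §4];
- a separate treatment of sets covered by three parallel hyperplanes [3, §5.1].

**What is new.** We give a proof of the same theorem that needs none of these four components. As in [4] and [3], we use induction to find a subspace of codimension 2, and we apply Kneser's theorem to its 25 cosets. From [3] we also take the threshold $2.2$, the parity remark in Lemma 4, and the ideas of their Lemmas 5.2 and 3.2, which are reproved in our Lemmas 2 and 3(c). There are two main changes.

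1. We start from a *densest* linear hyperplane. Its maximality replaces the three-dimensional analysis of [3] by one inequality, (6) below. It also excludes two borderline configurations.
2. We average the weights of opposite cosets. Although $A$ need not be symmetric, the inequalities we need survive this averaging. Only ten numbers then remain outside the hyperplane, and they can be handled directly.

**The lower bound.** The second sentence of the theorem follows from the first once we know that $\Lambda$, and hence every VL-set, is sum-free and not normal.

As $\Lambda=-\Lambda$, being sum-free means that no three elements sum to zero. Suppose three do, and project them to the first two coordinates. Put $S=\{\pm(1,0),\pm(0,1)\}$ and $\ell=\langle(1,-2)\rangle$. Since $S+S$ misses $S\cup(\ell\setminus\{0\})$, at least two of the projections lie in $\ell$, and so all three do. The third coordinates then give $\pm1\pm1\pm1=0$, which is false.

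A linear form taking only the values $\pm1$ on $\Lambda$ vanishes at $(0,0,1)$, because $\Lambda$ contains a line in that direction. Its value at $(2,1,1)\in\Lambda$ is then twice its value at $(1,-2,1)\in\Lambda$, which is impossible.

## 2. Set-up

We prove the first sentence of the theorem by induction on $n\ge1$. If $a\in A$, then $0,2a,3a\notin A$, the last because $3a+3a=a$. Hence $A\cap\langle a\rangle\subseteq\{\pm a\}$, which settles $n=1$.

Let $n\ge2$ and $G=\mathbb F_5^n$. From now on, subspaces and hyperplanes are linear. The *weight* of $X\subseteq G$ is
$$\|X\|=|X|/5^{n-3}.$$
Thus hyperplanes have weight 25, and subspaces of codimension 2 have weight 5. Fix a sum-free set $A$ with $\|A\|\ge28$. VL-sets have density exactly $28/125$, so the induction hypothesis gives:
$$\text{if $H$ is a hyperplane and $\|A\cap H\|>5.6$, then $A\cap H$ is normal in $H$.}\tag{1}$$

**Lemma 1.** *Some hyperplane $H$ satisfies $\|A\cap H\|>5.6$.*

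*Proof.* We first show that $A$ contains a pair $\pm v$. Suppose not. A two-dimensional subspace contains on average $24|A|/(5^n-1)>5$ points of $A$. So in some such subspace, $A$ has exactly one point on each of the six lines through $0$. Choose coordinates there with $(1,0),(0,1)\in A$.

The point of $A$ on $\langle(1,4)\rangle$ is neither $(1,4)$ nor $(4,1)$. After swapping the coordinates if necessary, it is $(2,3)$. This excludes $(2,2)$ and $(3,3)$, and $(1,1)\notin A$, so $(4,4)\in A$. Now
$$(1,3)+(1,0)=(2,3),\qquad (3,4)+(1,0)=(4,4),$$
$$(2,1)+(4,4)=(1,0),\qquad (4,2)+(2,3)=(1,0)$$
exclude all four nonzero points of $\langle(1,3)\rangle$, a contradiction.

So let $\pm v\in A$, and put $\delta(X)=|A\cap X|-\frac{28}{125}|X|$. Then $\delta(G)\ge0$ and $\delta(\langle v\rangle)>0$. Let $m$ be the number of hyperplanes containing $v$. Each point outside $\langle v\rangle$ lies in the same number $k<m$ of them. Therefore
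$$\sum_{H\ni v}\delta(H)=k\,\delta(G)+(m-k)\,\delta(\langle v\rangle)>0,$$
and some $H$ has $\delta(H)>0$. ∎

**Fix a hyperplane $H$ maximising $\|A\cap H\|$, and write $\|A\cap H\|=2b$.** By Lemma 1 and (1), $A\cap H$ lies in two opposite nonzero cosets $\pm e$ of a subspace $K\subset H$ of weight 5. In particular,
$$2.8<b\le5 .$$

Call the cosets of $K$ *cells*, and identify $G/K$ with $\mathbb F_5^2$ so that $e=(1,0)$. We keep the freedom to change the second basis vector. *Row $j$* consists of the five cells $(x,j)$, so $H$ is the union of row 0.

Put $U=A\cup(-A)$, and note that $(A-A)\cap U=\varnothing$. For a cell $P$, write
$$A_P=A\cap P,\qquad U_P=U\cap P,\qquad f(P)=\|A_P\|,\qquad g(P)=\frac{f(P)+f(-P)}2 .$$
Then $g(P)=g(-P)\le\|U_P\|$. Call $P$ *occupied* if $g(P)>0$, and *two-sided* if both $f(P)$ and $f(-P)$ are positive. Any cell with $g(P)>2.5$ is two-sided. This includes $e$, as $g(e)=b$.

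The only occupied cells in row 0 are $\pm e$. If $r_j$ denotes the sum of $g$ over row $j$, then $\|A\|\ge28$ reads
$$b+r_1+r_2\ge14.\tag{2}$$

## 3. Inequalities between cells

Kneser's theorem [1] states that finite nonempty subsets $X,Y$ of an abelian group satisfy $|X+Y|\ge|X|+|Y|-|L|$, where $L=\{t:t+X+Y=X+Y\}$ is the stabiliser of $X+Y$.

**Lemma 2.** *Let $X,Y,Z$ be nonempty subsets of cells $P,Q,P+Q$ respectively, with $(X+Y)\cap Z=\varnothing$.*

(a) *$\|X\|+\|Y\|+\lceil\|Z\|\rceil\le6$.*

(b) *If $\|X\|+\|Y\|>2.2$ and $\|Z\|>2.8$, then $Z$ is covered by three cosets of a subspace of $K$ of weight 1.*

(c) *If $\|X\|+\|Y\|\ge2$ and $\|Z\|\ge4$, then the complement of $Z$ in its cell is a coset of a subspace of weight 1.*

*Proof.* The stabiliser $L$ of $X+Y$ is a proper subspace of $K$, so $\|L\|\in\{1,\frac15,\frac1{25},\dots\}$. The sets $X+Y$ and $Z+L$ are disjoint subsets of one cell, so Kneser's theorem gives
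$$\|X\|+\|Y\|+\|Z+L\|-\|L\|\le5.\tag{3}$$
If $t<\|Z\|$ is an integer multiple of $\|L\|$, then $\|Z+L\|-\|L\|\ge t$, and hence $\|X\|+\|Y\|\le5-t$.

Taking $t=\lceil\|Z\|\rceil-1$ proves (a). In (b), the number $t=2.8$ cannot be a multiple of $\|L\|$. So $\|L\|=1$, and (3) gives $\|Z+L\|<4$. In (c), inequality (3) forces $\|L\|=1$ and $\|Z+L\|=\|Z\|=4$. ∎

In particular,
$$f(P)+f(Q)+f(P+Q)\le6\quad\text{whenever all three terms are positive.}\tag{4}$$
We now pass from $f$ to $g$.

**Lemma 3.** *Let $P,Q,R$ be cells.*

(a) *If $P-Q$ is occupied, then $f(P)+f(Q)\le5$. If $P-Q$ or $P+Q$ is occupied, then $g(P)+g(Q)\le5$.*

(b) *Suppose that $P\pm Q\pm R=0$ for some signs, that $P,Q$ are occupied, and that $R$ is two-sided. Then $g(P)+g(Q)+g(R)\le6$. This sum is at most $5.5$ unless $P$ and $Q$ are both two-sided.*

(c) *If $P$ and $2P$ are occupied, then $g(P)<2.5$ and $g(P)+g(2P)\le4$. Equality in the second bound requires $f=2$ on all four nonzero multiples of $P$.*

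*Proof.* (a) After swapping $P$ and $Q$ if necessary, take $a\in A_{P-Q}$. Then $A_P$ and $a+A_Q$ are disjoint subsets of $P$, which proves the first claim. For the second, replace $Q$ by $-Q$ if necessary, and average the first claim over $(P,Q)$ and $(-P,-Q)$.

(b) We may assume $P+Q+R=0$. Put
$$s=f(P)+f(-R),\qquad s'=f(-P)+f(R).$$
We must bound $s+s'+f(Q)+f(-Q)$. If all three cells are two-sided, then (4) gives $s+f(Q)\le6$ and $s'+f(-Q)\le6$, for a total of at most 12.

Otherwise we may assume by symmetry that $f(-Q)=0<f(Q)$. Part (a) gives $s,s'\le5$. By (4), we have $s+f(Q)\le6$ if $f(P)>0$, and $s'+f(Q)\le6$ if $f(-P)>0$. In either case the total is at most 11.

(c) After replacing $P$ by $-P$ if necessary, take $a\in A_{2P}$. The sets $A_P$ and $a+A_{-P}$ are disjoint subsets of $P$. Both miss the point $3a\in P$, since $3a,2a\notin A$. Hence $g(P)<2.5$.

Any three of $P,2P,3P,4P$ can be ordered so that the first two add up to the third. If $f$ is positive on all four, then by (4) any three of its values there sum to at most 6. The four values therefore sum to at most 8, with equality only if each is 2. If $f$ is positive on exactly three, the sum is at most 6. If it is positive on exactly two, these have the form $Q,2Q$, and $2f(Q)+f(2Q)\le6$. ∎

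Define
$$c=\begin{cases}2.2&\text{if }2.8<b\le3,\\ 2&\text{if }3<b\le4,\\ 1&\text{if }4<b\le5,\end{cases}\qquad\qquad d=\max(c,\ 5.5-b).$$
In all three ranges,
$$5-b<c,\qquad d<2.7,\qquad b+d\le6.$$
Call the cells $P$ and $P+e$ *neighbours*, and call a row *full* if all its cells are occupied. The next lemma is the main use of the maximality of $H$.

**Lemma 4.** (a) *Occupied neighbours satisfy $g(P)+g(P+e)\le d$.*

(b) *If row $j$ is full, then $r_j\le2.5\,c$ and $r_j<5.5$.*

*Proof.* We first show that
$$f(P)+f(P+e)\le c\quad\text{whenever both terms are positive.}\tag{5}$$
Apply Lemma 2 to $X=A_{P+e}$, $Y=-A_P$ and $Z=U_e$, noting that $\|Z\|\ge b$. For $b>3$, Lemma 2(a) gives (5).

Suppose that $b\le3$ and (5) fails. By Lemma 2(b), $U_e$ is covered by three cosets of a subspace of weight 1. Their linear spans have weight 5, and together they cover $A\cap H$. So one of these spans, $W$, has $\|A\cap W\|\ge2b/3$. Summing over the six hyperplanes $H'$ that contain $W$, we obtain
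$$12b\ \ge\ \sum_{H'\supset W}\|A\cap H'\|\ =\ \|A\|+5\|A\cap W\|\ \ge\ 28+\frac{10b}3.\tag{6}$$
Hence $b\ge42/13>3$, a contradiction. This proves (5).

(a) If both cells are two-sided, average (5) for $P$ and for $-P-e$. Otherwise Lemma 3(b) with $R=e$ gives the bound $5.5-b$.

(b) Choose $e^*\in\{\pm e\}$ with $f(e^*)\ge b$. For every $P$ in row $j$ or row $-j$, the cell $P-e^*$ is occupied, so $f(P)\le5-b<c$ by Lemma 3(a). In these two rows, the inequality in (5) therefore holds even when a term vanishes. Summing it around each row shows that $A$ has weight at most $2.5\,c\le5.5$ in each of them. No set has weight exactly $5.5$, because $5.5\cdot5^{n-3}$ is not an integer. Finally, $r_j$ is the average of these two weights. ∎

The last lemma deals with the borderline value $b=4$.

**Lemma 5.** *Suppose that $g(R)=4$ and that $g(P)=g(P+R)=1$ for some $P$. Then there is a subspace $W$ of weight 5 such that $U_Q\cup U_{Q+R}$ lies in a single coset of $W$ whenever $Q$ and $Q+R$ are occupied.*

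*Proof.* The cell $R$ is two-sided, and by Lemma 3(b) so are $P$ and $P+R$. After replacing $P$ by $-P-R$ if necessary, we have $f(P)+f(P+R)\ge2$. Lemma 2(c), applied to $A_{P+R}$, $-A_P$ and $U_R$, shows that $R\setminus U_R$ is a coset of a subspace of weight 1. Let $W$ be the linear span of this coset.

Since $\|U_R\|=4=g(R)$, we have $U_R=A_R=-A_{-R}$. Thus $U_R$ is disjoint from $A+A$, from $A-A$ and from $-(A+A)$, whose union is $U-U$. Consequently $U_{Q+R}-U_Q\subseteq R\setminus U_R\subseteq W$. ∎

## 4. Proof of the theorem

### Case 1: every cell outside row 0 has $g<2.5$

We show that $A$ is normal. Consider rows 1 and 2. The sum of $g$ over a pair of neighbours is at most $d$ if both are occupied, and is less than $2.5$ otherwise. A row that is not full consists of an unoccupied cell and two pairs of neighbours.

Together with Lemma 4(b) and $d<2.7$, this gives $r_1,r_2<5.5$. So $b>3$ by (2), and hence $c\le2$ and $d<2.5$. The same reasoning now gives $r_1,r_2\le5$, with equality only for a full row. So $b\ge4$.

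Suppose that $b=4$. Then row 1 is full and $r_1=5$. Lemma 3(a) gives $g\le5-b=1$ on this row, so $g=1$ throughout it. By Lemma 5 with $R=e$, the part of $U$ in row 1 lies in one coset of a subspace of weight 5. The span of this coset is a hyperplane containing the part of $A$ in rows $\pm1$. That part has weight $10>2b$, contradicting the choice of $H$.

Hence $b>4$ and $c=1$. Suppose that row $j\in\{1,2\}$ contains two occupied neighbours. Then $r_j\le d+2.5$. For a full row this follows from Lemma 4(b). For any other row, choose the two occupied neighbours next to an unoccupied cell; the remaining pair contributes less than $2.5$. It follows that
$$b+r_1+r_2\le b+d+2.5+5\le13.5,$$
contrary to (2).

So neither row contains two occupied neighbours, and each has at most two occupied cells. Since $r_1+r_2\ge9$ and $g<2.5$ on these rows, each has exactly two. Moreover, any two of these four cells have $g$-sum greater than 4.

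Choose the second basis vector so that the occupied cells of row 1 are $(\pm1,1)$. By Lemma 3(c), the cells $(\pm2,2)$ are unoccupied. The occupied cells of row 2 are not neighbours, so they are $(\pm1,2)$. Every occupied cell now has first coordinate $\pm1$, and $A$ is normal.

### Case 2: some cell outside row 0 has $g\ge2.5$

Take this cell as the second basis vector $e'=(0,1)$, and put $b'=g(e')$. The maximality of $H$ gives $b'\le b$. Since $b+b'>5$, Lemma 3(a) shows that the four cells $(\pm1,\pm1)$ are unoccupied. By Lemma 3(c), so are $(0,\pm2)$. Apart from $\pm e$ and $\pm e'$, only the twelve cells $\pm P_i,\pm Q_j$ of the following table can be occupied.

| | $Q_1=(2,-1)$ | $Q_2=(2,2)$ | $Q_3=(1,-2)$ |
|---|:---:|:---:|:---:|
| $P_1=(2,1)$ | $e$ | $e'$ | $*$ |
| $P_2=(1,2)$ | $*$ | $e$ | $e'$ |
| $P_3=(2,-2)$ | $e'$ | $e$ | $e$ |

An entry $R\in\{e,e'\}$ means that $P_i\pm Q_j\pm R=0$ for some signs. An entry $*$ means that $Q_j=\pm2P_i$. Write $p_i=g(P_i)$ and $q_i=g(Q_i)$, with indices modulo 3. Then (2) becomes
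$$b+b'+\sum_{i=1}^3(p_i+q_i)\ge14.\tag{7}$$

The cells $e,e',P_1,P_2,P_3$ satisfy $x-y=\pm1$, and the cells $e,e',Q_1,Q_2,Q_3$ satisfy $x+y=\pm1$. So if all $p_i$ vanish or all $q_j$ vanish, then $A$ is normal. Assume that neither happens. The reflection $y\mapsto-y$ interchanges the two families, so two possibilities remain.

**Case 2a: exactly one $p_i$ is positive.** We show that $A$ is a VL-set. For this $i$, the table and Lemma 3(a) give
$$b+q_i\le5,\qquad b'+q_{i+1}\le5.\tag{8}$$
Hence $p_i+q_{i+2}\ge4$ by (7). If $q_{i+2}=0$, then $q_i$ or $q_{i+1}$ is positive, and Lemma 3(a) gives $p_i\le5-b'\le2.5$, a contradiction. So $q_{i+2}>0$. If $i=3$, then Lemma 4(a) gives $p_3+q_2\le d<4$, again a contradiction.

Thus $i\in\{1,2\}$ and $Q_{i+2}=\pm2P_i$. By Lemma 3(c), $p_i+q_{i+2}=4$, and $f=2$ on the nonzero multiples of $P_i$. By (7), both inequalities in (8) are equalities. Since $P_i$ is two-sided and $5+p_i>6$, Lemma 3(b) forces $q_i=q_{i+1}=0$. So $b=b'=5$.

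After reflecting if necessary, $A$ therefore consists of the four entire cells $\pm e,\pm e'$, together with a set of weight 2 in each cell $(t,-2t)$ with $t\ne0$. Let $H'$ be the hyperplane $y=-2x$. Then $\|A\cap H'\|=8$, so by (1) some linear form $z$ on $H'$ takes only the values $\pm1$ on $A\cap H'$. Extend $z$ linearly to $G$.

The form $z$ does not vanish identically on $K$, because $A\cap H'$ meets both a cell and its double. Hence $x,y,z$ are linearly independent forms on $G$, and the condition $z=\pm1$ defines a set of weight exactly 2 in each cell. It follows that $A$ is the preimage of $\Lambda$ under the surjection $(x,y,z)\colon G\to\mathbb F_5^3$. So $A$ is a VL-set.

**Case 2b: at least two $p_i$ and at least two $q_j$ are positive.** We derive a contradiction. Each row and each column of the table has at most one $*$. By Lemma 3(a), all six numbers $p_i,q_j$ are therefore at most $5-b'\le2.5$.

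If $p_i$ and $q_i$ are both positive, then $p_i+q_i\le d$ by Lemma 4(a). There is at least one such index $i$. For any other index, $p_i+q_i\le5-b'$. If both kinds of index occurred, the left side of (7) would be at most $(b+d)+5+2.7<14$. So all six numbers are positive, and
$$14\le b+b'+3d\le2b+3d=\max(2b+3c,\ 16.5-b).$$
Here $16.5-b<14$, while $2b+3c$ is at most $12.6$, $14$ and $13$ in the three ranges of $b$. This forces $b=b'=4$. The six numbers are then at most 1 and have sum at least 6, so they all equal 1.

Written with coordinates in $\{1,2,3,4\}$, the twelve cells $\pm P_i,\pm Q_j$ form a $4\times4$ square without its corners. They are connected by steps $\pm e$ and $\pm e'$. Let $W$ and $W'$ be the subspaces given by Lemma 5 for $R=e$ and $R=e'$. Then the part of $U$ in these twelve cells lies in a single coset of $W+W'$. This part is symmetric, so it lies in $W+W'$ itself. Thus
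$$\|A\cap(W+W')\|\ge12>2b.$$

On the other hand, $U_{(2,2)}$ lies in a coset of $W$ and in a coset of $W'$. Hence $\|W\cap W'\|\ge\|U_{(2,2)}\|\ge1$, and
$$\|W+W'\|=\frac{\|W\|\,\|W'\|}{\|W\cap W'\|}\le25.$$
So $W+W'$ lies in a hyperplane, contradicting the choice of $H$. This completes the induction and the proof of the theorem. ∎
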